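\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\newcommand\cO{\mathcal O}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cY{\mathcal Y}
\newcommand\Z{\mathbb Z}
\newcommand\fh{\mathfrak h}
\newcommand\fb{\mathfrak b}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde S}
\newcommand\tp{\mathrm{top}}
\newcommand\ad{\mathrm{ad}}
\newcommand\scs{\mathrm{sc}}
\newcommand\unp{\underline p}
\newcommand\vp{\varpi}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

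\begin{document}
\title{Stabilizers of irreducible components of affine Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For split groups in any residue characteristic, we determine the set of top-dimensional irreducible components of an affine Lusztig variety in the affine Grassmannian, together with the action of the connected centralizer.
For a simple group at most two stabilizers occur, and the number of orbits of each kind is expressed by weight multiplicities of the dual group.
This refines Chi's conjecture, proved by Shimada, which gives the total number of orbits.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field, with no condition on its characteristic.
The field $L$ is either $k((\vp))$ or, in positive characteristic, the fraction field of the Witt ring of $k$.
It has valuation ring $\cO$, uniformizer $\vp$ and absolute Galois group $\Gamma$.
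Fix a split connected reductive group $G$ over $\cO$, a split maximal torus $T$, a Borel subgroup containing $T$, and an Iwahori subgroup $I$ with $T(\cO)\subset I\subset K=G(\cO)$.
Write $\tW=X_*(T)\rtimes W_0=W_a\rtimes\Omega$ for the Iwahori--Weyl group, $S\subset\tS$ for the simple reflections of $W_0$ and $W_a$, and $\kappa_G\colon G(L)\to\pi_1(G)\cong\Omega$ for the Kottwitz map.

To a regular semisimple element $\gamma\in G(L)$, a dominant cocharacter $\mu$ and an element $w\in\tW$ one attaches the {\it affine Lusztig varieties}
$$
Y_\mu(\gamma)=\{xK\mid x^{-1}\gamma x\in K\vp^\mu K\},\qquad
Y_w(\gamma)=\{xI\mid x^{-1}\gamma x\in IwI\}.
$$
They are taken to be reduced, and in mixed characteristic all geometric notions are understood up to perfection.
We write $\Sigma^{\tp}$ for the set of irreducible components of maximal dimension.
Put $T_\gamma=Z_G(\gamma)^\circ$.
The Kottwitz map
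$$
\kappa_\gamma\colon T_\gamma(L)\longrightarrow\Lambda:=X_*(T_\gamma)_\Gamma
$$
identifies $\Lambda$ with the component group of the loop group of $T_\gamma$ (cf.\ \cite[\S11]{KP23}).
So $T_\gamma(L)$ acts on $\Sigma^{\tp}(Y_\mu(\gamma))$ and $\Sigma^{\tp}(Y_w(\gamma))$ through $\Lambda$.
Our aim is to determine the first of these $\Lambda$-sets.

Let $\tau\in\Omega$, and let $J\subset\tS$ be $\tau$-stable with $W_J$ finite.
Recall that $J$ is {\it very special} if the longest element $w_J$ of $W_J$ is as long as possible.
We call $u\tau\in W_J\tau$ {\it minimal elliptic} if it has minimal length in its $W_J$-conjugacy class and every $\tau$-orbit in $J$ occurs in a reduced word for $u$.
It is a {\it twisted Coxeter element} if every orbit occurs exactly once.

\begin{theo}[Theorem \ref{local}]\label{main-local}
Suppose that $G$ is adjoint and simple and that $T_\gamma$ is anisotropic.
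Let $J$ be very special for $\tau=\kappa_G(\gamma)$, and let $w\in W_J\tau$ be minimal elliptic.
\begin{enumerate}[(i)]
\item If $w$ is a twisted Coxeter element, then $\Sigma^{\tp}(Y_w(\gamma))\cong\Lambda$.
\item If $\tau=1$ and $w$ is not a Coxeter element, then $\Sigma^{\tp}(Y_w(\gamma))\cong\Lambda/\Z\kappa_\gamma(\gamma)$.
\end{enumerate}
\end{theo}

For (i) we borrow from Shimada \cite{Shi26} the idea of using Steinberg's cross-section over an extension of $L$ where the facet of $J$ acquires a hyperspecial point.
Successive approximation replaces his Galois descent, so the extension need not be tame.

We state the main theorem here for $G$ adjoint and simple.
Theorem \ref{general} covers every split group.
Let $M$ be the centralizer of the maximal split subtorus of $T_\gamma$.
After conjugating $\gamma$, it is a standard Levi subgroup.
Let $\lambda$ be an $M$-minuscule cocharacter with class $\kappa_M(\gamma)$; here and below, minuscule includes central.
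At most one simple factor of $M^{\ad}$ is not of type $A$.
Suppose that there is such a factor $M_1$, and that the image $\gamma_1\in M_1(L)$ of $\gamma$ satisfies $\kappa_{M_1}(\gamma_1)=0$.
Then we let $\theta$ be a short coroot of $M_1$ (any coroot if $M_1$ is simply laced), and we let $e_\gamma$ be the unique element of $\ker(\Lambda\to\pi_1(M))$ that maps to $\kappa_{\gamma_1}(\gamma_1)$.
In all other cases we put $\theta=0$ and $e_\gamma=0$.
Let $V_\mu$ be the irreducible representation of the dual group with highest weight $\mu$.

\begin{theo}[Theorem \ref{general}]\label{main}
If $Y_\mu(\gamma)\ne\varnothing$, there is an isomorphism of $\Lambda$-sets
$$
\Sigma^{\tp}(Y_\mu(\gamma))\cong
\Lambda^{\sqcup\,\dim V_\mu(\lambda+\theta)}\ \sqcup\
(\Lambda/\Z e_\gamma)^{\sqcup\,(\dim V_\mu(\lambda)-\dim V_\mu(\lambda+\theta))}.
$$
\end{theo}

If $T_\gamma$ is anisotropic, then $\Lambda$ is finite, and the theorem counts the components themselves.
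For example, let $\operatorname{char}k\ne2$ and $G=\mathrm{PSp}_4$.
Let $a,b\in\mathrm{SL}_2(L)$ be elliptic and topologically unipotent, with distinct eigenvalues.
The images of $(a,b)$ and $(a,-b)$ in $G(L)$ have the same Newton point, Kottwitz invariant and connected centralizer.
The numbers of top-dimensional components are $4\dim V_\mu(0)$ and $2\dim V_\mu(0)+2\dim V_\mu(\theta)$, respectively.

The varieties $Y_\mu(\gamma)$ go back to Kottwitz and Viehmann \cite{KV12}.
Forgetting the stabilizers in Theorem \ref{main}, one finds $\dim V_\mu(\lambda)$ orbits.
This is Chi's conjecture \cite[Conjecture 3.9.8]{Chi22}.
After special cases due to Chi \cite{Chi22} and He \cite{He25}, it was proved by Shimada \cite[Theorem 1.2]{Shi26} when $\operatorname{char}k$ does not divide $\sharp W_0$.
For affine Deligne--Lusztig varieties, the orbits were counted by Nie \cite{Nie22} and Zhou--Zhu \cite{ZZ20}, and the stabilizers were determined by He--Zhou--Zhu \cite{HZZ}.
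In that setting all stabilizers have the same volume, whereas here they can have different sizes.
The appearance of a second weight is suggested by the endoscopic fundamental lemma for spherical Hecke algebras (see Wang \cite{Wang}), which we do not use.

As in \cite{He25} and \cite{Shi26}, Deligne--Lusztig reduction leads from $Y_\mu(\gamma)$ to the varieties of Theorem \ref{main-local}.
What is needed in addition is the number of reduction paths that end at a twisted Coxeter element.
We obtain it in Theorem \ref{path-count} from the second-highest order terms of compact traces on a $p$-adic group.
Non-split groups are not treated in this paper.

\section{Proof of Theorem \ref{main-local}}

\subsection{Lusztig varieties}

Let $H$ be a connected reductive group over $k$ with Lie algebra $\fh$ and Weyl group $W$, and let $\delta$ be an automorphism preserving a Borel pair.
For $w\in W$ and $\sigma=\Ad(h)\circ\delta$, let $\cY_w(\sigma)$ be the variety of Borel subgroups $B$ such that $(B,\sigma B)$ is in relative position $w$.
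If $\delta=1$, we write $\cY_w(h)$.
We use the following facts on minimal elliptic elements of $W\delta$, from \cite[\S\S4--5]{HN12} and \cite[\S7]{Sp74}.
A {\it cyclic shift} is a length-preserving conjugation by a simple reflection.
\begin{enumerate}[(M1)]
\item A minimal elliptic element has no eigenvalue $1$ on the reflection representation.
Conjugate minimal elliptic elements differ by cyclic shifts.
The twisted Coxeter elements are minimal elliptic and mutually conjugate.
\item Let $w\delta$ be minimal elliptic of order $n$, and let $\vartheta>0$ be least such that $e^{i\vartheta}$ is an eigenvalue.
After cyclic shifts, the $n$-th power of $w\delta$ in the braid monoid is $\underline{w_0}^{\,n\vartheta/\pi}$ times a positive braid, where $w_0$ is the longest element.
\end{enumerate}
Since $\underline{w_0}^{\,2}$ is central, every minimal elliptic element has a braid power divisible by $\underline{w_0}$.
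Part (i) of the next lemma is a form of a known transversality property (cf.\ \cite{HLu12}).

\begin{lemm}\label{smooth}
Let $w\delta$ be minimal elliptic, and let $B\in\cY_w(\sigma)$ have Lie algebra $\fb$.
\begin{enumerate}[(i)]
\item We have $\fh=(1-\sigma)\fh+\fb+\sigma\fb$.
Hence the varieties $\cY_w(\Ad(h)\circ\delta)$ form a smooth family of relative dimension $\ell(w)$ over $H$.
\item If $w\delta$ is a twisted Coxeter element, then $\sigma$ fixes only finitely many Borel subgroups.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) A linear form $\xi$ that kills the right side kills every $\sigma^n\fb$.
If $B_3$ lies on a minimal gallery from $B_1$ to $B_2$, then $\fb_3\subset\fb_1+\fb_2$.
So $\xi$ vanishes along the gallery obtained by joining $B,\sigma B,\dots,\sigma^nB$ minimally, and this persists under braid moves.
For suitable $n$, braid moves produce a gallery containing two opposite Borel subgroups. Thus $\xi=0$.
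The equality says that the twisted conjugation map $H\times B\dot wB\to H$ is smooth, which gives the second assertion.

(ii) Let $\sigma B'=B'$, and let $y$ be the position of $(B',B)$.
Then $(B',\sigma B)$ is in position $\delta(y)$.
Follow a minimal gallery from $B$ to $\sigma B$.
At a letter $s$ the position relative to $B'$ is either multiplied by $s$ or unchanged, and the latter requires $s$ to be a descent.
So $w'=y^{-1}\delta(y)$ is a subword of $w$, and $w'\delta$ is conjugate to $\delta$.
If the subword were nonempty, then $w'\delta$ would have a smaller fixed space than $\delta$, by (M1) for a parabolic subgroup.
Hence $\delta(y)=y$ and every letter of $w$ is a descent of $y$, so $y=w_0$.
The fixed locus of $\sigma$ is therefore a projective variety inside an affine cell.
\end{proof}

Now let $H$ be split and adjoint of rank $r$ over an arbitrary ring.
Fix a Borel pair $T_H\subset B=T_HU$ and a Coxeter element $c$ with a lift $\dot c\in H^{\scs}$.
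Put $U_c=U\cap\dot cU^-\dot c^{-1}$.
The fundamental characters and the conjugation map give isomorphisms
\begin{equation}\label{steinberg}
\chi\colon U_c\dot c\xrightarrow{\ \sim\ }\mathbb A^r,\qquad
B\times U_c\dot c\xrightarrow{\ \sim\ }B^{\scs}\dot cB^{\scs}.
\end{equation}
Indeed, the first map and $U\times U_c\dot c\to U\dot cU$ are isomorphisms by \cite[7.9 and 8.9]{St65} and \cite{HLu12}.
Moreover $1-c$ maps the coweight lattice isomorphically onto the coroot lattice, so it induces $T_H\cong T_H^{\scs}$.

For $g\in H$, let $C_g\subset H$ be the stabilizer scheme of an fppf-local lift of $g$ to $H^{\scs}$.
It does not depend on the lift, and it is the maximal torus containing $g$ if $g$ is regular semisimple.
By \eqref{steinberg},
\begin{equation}\label{torsor}
C_g(R)\text{ acts freely and transitively on }\cY_c(g)(R)\text{ for every algebra }R.
\end{equation}
Over $k$, the following are equivalent by \cite{St65}: $g$ is regular; $\cY_c(g)\ne\varnothing$; $g$ lies in finitely many Borel subgroups.

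We will twice use the following consequence of the cycle decomposition of a permutation.

\begin{lemm}\label{arm}
If $s_1,\dots,s_n$ is a chain of type $A_n$, then every element of $\langle s_1,\dots,s_n\rangle$ is conjugate under $\langle s_2,\dots,s_n\rangle$ to a product of distinct $s_i$.\qed
\end{lemm}

\begin{prop}\label{irreducible}
Let $H$ be adjoint and simple over $k$.
Let $g\in H$ be regular, and suppose that the connected centralizer of its semisimple part is semisimple.
\begin{enumerate}[(i)]
\item The group $\pi_0(C_g)$ is generated by $g$.
\item If $w\in W$ is minimal elliptic and not a Coxeter element, then $\cY_w(g)$ is nonempty and irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lift $g$ to $H^{\scs}$, with Jordan decomposition $g_sg_u$, and let $H_1$ be the centralizer of $g_s$.
Then $C_g(k)$ is the product of $Z(H_1)/Z(H^{\scs})$ and the centralizer of $g_u$ in a maximal unipotent subgroup of $H_1$.
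By the Borel--de Siebenthal description, the diagram of $H_1$ arises by deleting one node from the extended diagram of $H$.
The first factor is cyclic, generated by $g_s$, and its order is the mark of that node.
By \cite[\S4]{Sp66} and \cite{Lou68}, each simple factor of $H_1$ contributes to the component group of the second factor a cyclic group generated by the image of $g_u$, which is trivial in good characteristic.

The characteristic is bad for at most one factor of $H_1$.
For exceptional $H$, this is because at most one factor is not of type $A$.
For classical $H$, only $2$ can be bad, and then $g_s$ is central.
As the classes of $g_s$ and $g_u$ have coprime orders, (i) follows.

(ii) We proceed in three steps.

{\it Step 1: $C_g$ is transitive on the components.}
This is equivalent to \cite[Proposition 3.3]{HLa}, and we recall the argument.
Work in $H^{\scs}$, and let $B_1\ni g$ be a Borel subgroup with unipotent radical $U_1$.
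Let $X$ be the variety of pairs $(g',B)$ with $g'\in gU_1$ and $B\in\cY_w(g')$.
Consider the part of $X$ where $B$ lies in the $B_1$-orbit $O_y$, for $y\in W$.
The map $(g',B)\mapsto(B,g'B)$ sends it onto the set of pairs in $O_y\times O_y$ in position $w$.
The fibers are irreducible of dimension $\dim U_1-\ell(y)$.
A general Borel subgroup in position $w$ from $B\in O_y$ lies in $O_y$ exactly when all letters of $w$ are descents of $y$, that is, when $y=w_0$.
So $X$ has exactly one component of dimension $\dim U_1+\ell(w)$.
The $B_1$-class of $g$ is open in $gU_1$, since $g$ is regular.
By Lemma \ref{smooth}, each orbit of $Z_{B_1}(g)$ on the components of $\cY_w(g)$ gives such a component of $X$.
Hence there is at most one orbit.

By (i), it remains to find a component that is stable under $g$.

{\it Step 2: periodic galleries.}
Put $\ell=\ell(w)$, and extend a reduced word for $w$ to an $\ell$-periodic sequence $(s_i)_{i\in\Z}$.
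Let $\overline\cY$ be the variety of sequences $(B_i)$ such that $B_{i+\ell}=gB_i$ and $(B_{i-1},B_i)$ is in position $1$ or $s_i$.
It contains $\cY_w(g)$ as an open subset.
A {\it selection} is an $\ell$-periodic set $\Pi\subset\Z$ in which each simple reflection occurs once per period.
Let $\cY_\Pi\subset\overline\cY$ be the locus where $B_{i-1}\ne B_i$ exactly for $i\in\Pi$.
This is a Lusztig variety for a Coxeter element, so it is nonempty.
When $g$ varies, $\overline\cY$ and its boundary divisors have smooth total spaces, and the subfamily $\cY_\Pi$ is smooth over $H$.
So these families are smooth over $H$ along $\cY_\Pi$.
It follows that a point of $\cY_\Pi$ lies on a unique component of $\overline\cY$, and that this component meets $\cY_w(g)$.

Let $i\in\Pi$ and $i'\in\Pi'$ carry the same letter.
Adjacent letters alternate in a selection, and the Dynkin diagram is a tree.
So there is a unique letter-preserving bijection $\Pi\to\Pi'$ that sends $i$ to $i'$ and preserves the order of equal or adjacent letters.
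It is realized by interchanging commuting letters, and thus gives an isomorphism $\cY_\Pi\cong\cY_{\Pi'}$.
This isomorphism is canonical, because at each selected letter $s$ it preserves the vertices of type $s$ in the building before and after the step.
We say that points matched in this way {\it correspond for the marks $i,i'$}.

\smallskip\noindent{\it Claim.}
Let $i\in\Pi$, $i<j<i+\ell$ and $s_i=s_j=s$.
Let $\Pi'$ arise from $\Pi$ by replacing $i+\ell\Z$ with $j+\ell\Z$.
Suppose that between $i$ and $j$ the selection $\Pi$ contains either no neighbor of $s$, or exactly one neighbor $s'$.
In the second case, suppose that $s$ and the branch of the diagram through $s'$ form a chain of type $A$ starting at $s$.
Then points $x\in\cY_\Pi$ and $x'\in\cY_{\Pi'}$ that correspond for the marks $i,j$ lie on a common irreducible subvariety of $\overline\cY$.
\smallskip

We prove this for all periodic words, by induction on the length of the branch.
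Delete the letters outside $\Pi\cup\Pi'$, and move the letters commuting with $s$ out of the interval from $i$ to $j$.
The interval now reads $ss$ or $ss's$.
In the first case, varying the middle Borel subgroup gives a projective line through $x$ and $x'$.
In the second case, replace $ss's$ by $s'ss'$.
This does not change the open subset where the two ends of the interval are at distance at least $2$, and that subset contains $x$ and $x'$.
In the new word, both points have their marked letter $s$ in the middle.
The point $x$ uses the last $s'$, and $x'$ uses the first.
Between the last $s'$ and the first $s'$ of the next period there is no $s$, and the other neighbor of $s'$, if any, occurs once.
The induction hypothesis applies to this interval, and the resulting correspondence keeps the letter $s$ in place.
This proves the claim.

{\it Step 3: moving a mark through a full period.}
The group $H$ is not of type $A$, since $w$ is not a Coxeter element.
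In types $D$ and $E$, let $z$ be the branch node.
Otherwise, let $z$ and $t$ be the ends of the multiple edge.
Any two positions of a letter $s\ne z$ bound two intervals modulo $\ell$, and one of them avoids the selected neighbor of $s$ on the side of $z$.
So the claim allows us to change the selected position of any $s\ne z$, keeping a mark on $z$, without changing the component.

Consider the interval between two consecutive occurrences of $z$.
Call it {\it blocked} if, modulo $\ell$, it contains all occurrences of $t$, or, in types $D$ and $E$, all occurrences of two of the three neighbors of $z$.
If it is not blocked, we can choose the selection so that the claim moves the mark across it.
If no interval is blocked, we can thus move the mark from $i$ to $i+\ell$.
The point corresponding to $x\in\cY_\Pi$ for these marks is $g^{-1}x$.
Hence the component through $x$ is stable under $g$, as required.

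Finally, suppose that some interval is blocked.
Let $S_1$ be the union of the one or two branches at $z$ that start with the blocking letters.
Its complement $S_2$ is a chain of type $A$ starting at $z$.
Rotate the word so that it begins with the blocked interval.
Letters of $S_2$ inside the interval commute with $S_1$, and letters of $S_1$ outside it commute with $S_2$.
So $w$ is conjugate to $w_1w_2$ with $w_i\in W_{S_i}$.
Apply Lemma \ref{arm} to $S_2$ and to each branch in $S_1$.
We find that $w$ is conjugate to a product of distinct simple reflections.
Being minimal elliptic, $w$ is then a Coxeter element, which is a contradiction.
\end{proof}

\begin{rema}
Coxeter elements must be excluded in (ii).
By \eqref{torsor}, $\cY_c(g)$ has $\sharp\pi_0(C_g)$ components.
For example, it has two if $g$ comes from a regular element of $\mathrm{Sp}_4$ with eigenvalues $1,1,-1,-1$ and $\operatorname{char}k\ne2$.
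Thus the irreducibility asserted in the arXiv version of \cite[Theorem 1.1]{HLa} has exceptions.
They are the reason why two stabilizers occur in Theorem \ref{main}.
\end{rema}

\subsection{Components at very special parahoric level}\label{parahoric}

In this subsection $G$ is adjoint and simple, $T_\gamma$ is anisotropic, and $\tau=\kappa_G(\gamma)$.
Then every $Y_w(\gamma)$ is of finite type.
Indeed, over a Galois splitting field of $T_\gamma$, the Iwasawa decomposition shows that points of bounded displacement under $\gamma$ lie within bounded distance of the apartment of $T_\gamma$.
The nearest-point projection sends Galois-fixed points to the unique Galois-fixed point of that apartment.

Put $V=X_*(T)_{\mathbb R}$, on which $\tW$ acts by linear parts.
Write a cocharacter in the class $\tau$ as $\sum_{s\in S}n_s\alpha_s^\vee$, and put $A_0=\{s\in S\mid n_s\notin\Z\}$.
The eigenvalues of $\tau$ on $V$ are the $e^{2\pi in_s}$ by \cite[\S4]{Ko06}, so
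\begin{equation}\label{defect}
\dim V^\tau=\sharp S-\sharp A_0 .
\end{equation}

For a $\tau$-stable $J\subsetneq\tS$, let $P_J$ be the standard parahoric subgroup, and put $Y_J(\gamma)=\{xP_J\mid x^{-1}\gamma x\in P_J\tau\}$.
For $u\in W_J$, the fibers of $Y_{u\tau}(\gamma)\to Y_J(\gamma)$ are Lusztig varieties for the reductive quotient of $P_J$.
For $u=1$ this map is surjective, by \cite[Theorem 7.2]{St68}.
Put $d=\dim Y_\tau(\gamma)$.
Lemma \ref{smooth} gives
\begin{equation}\label{upper}
\dim Y_w(\gamma)\le d+\ell(w)\quad\text{for minimal elliptic }w\in W_J\tau .
\end{equation}

The next lemma is part of \cite[Theorem 3.1]{HeALV} when $\operatorname{char}k\nmid\sharp W_0$.
We adapt the argument of Kazhdan and Lusztig \cite[\S4]{KL88}.

\begin{lemm}\label{equi}
The variety $Y_\tau(\gamma)$ is equidimensional.
\end{lemm}

\begin{proof}
We show that every point lies on a component of dimension $d$.
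Right translation by $\Omega$ preserves $Y_\tau(\gamma)$, so we may work in one connected component of $G(L)/I$.
The relative position $y\in W_a$ of two points commutes with $\tau$.
If $y\ne1$, its descent set contains a $\tau$-orbit $O$, and $y=y'w_O$ with lengths adding.
The intermediate alcove is unique, so it lies in $Y_\tau(\gamma)$.
It therefore suffices to consider two points $x,x'$ in one fiber $F$ of $Y_\tau(\gamma)\to Y_O(\gamma)$, where $x$ lies on a component $Z$ of dimension $d$.

Any two distinct points of $F$ are opposite in the flag variety of $P_O$.
So a closed subset of $F$ that misses a point lies in an affine cell, and is finite.
Thus $x'\in Z$ if $Z\cap F$ is infinite.
Suppose that $Z\cap F$ is finite.
The variety $Z\times_{Y_O(\gamma)}Y_\tau(\gamma)$ is the fixed locus of $\gamma$ in a bundle of flag varieties over $Z$.
It is locally cut out by as many equations as the fiber dimension.
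So it has a component of dimension at least $d$ through $(x,x')$.
The second projection of this component has a finite fiber over $x'$.
Its image therefore has dimension at least $d$, and it contains $x'$.
\end{proof}

\begin{prop}\label{coxeter}
Let $J$ be very special, and let $w\in W_J\tau$ be a twisted Coxeter element.
Then $Y_w(\gamma)$ is a single $T_\gamma(L)$-orbit, and the stabilizer of a point lies in $\ker\kappa_\gamma$.
\end{prop}

\begin{proof}
Let $v$ be the barycenter of the facet of $J$.
By \cite[Lemma 2.6]{Shi26}, there are a Borel subgroup $B=TU$ and an element $w\in W_J\tau$ with the following properties.
The gradients of the affine simple roots in $J$ are roots of $B$, and the linear part $c$ of $w$ is a Coxeter element for $B$.
This is a statement about root systems, so it holds for every $k$.

The inversions of $c^{-1}$ are the roots $\omega-c\omega$, where $\omega$ runs over the fundamental weights of $B$.
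Up to sign and modulo $\Z$, their values at $v$ are the numbers $n_s$ above.
So $\ell(w)=\dim V^\tau$ by \eqref{defect}, and this is the number of $\tau$-orbits in $J$.
As $c$ fixes no nonzero vector, every orbit occurs in $w$.
Thus $w$ is a twisted Coxeter element.
Cyclic shifts induce equivariant isomorphisms of the varieties $Y_w(\gamma)$, so by (M1) it suffices to treat this $w$.

Choose $e\ge1$ with $ev\in X_*(T)$, and put $E=L(\vp^{1/e})$.
Let $\cG$ be the reductive model of $G$ over $\cO_E$ at $v$, and let $\fh$ be the Lie algebra of its special fiber.
The Moy--Prasad filtration at $v$ is given by
$$
G_n=\{x\in G(L)\cap\cG(\cO_E)\mid x\equiv1\bmod\vp^{n/e}\},\qquad n\ge1 .
$$
The cocharacter $ev$ defines a grading $\fh=\bigoplus_{n\in\Z/e}\fh_n$ with $G_n/G_{n+1}=\fh_n$.
Elements of $P_J\tau$ lie in $\cG(\cO_E)$ and normalize each $G_n$, so their reductions preserve the grading.
Put $B_v=B(L)\cap\cG(\cO_E)$.
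Then $I=B_vG_1$ and $IwI=G_1B_v\dot wB_v$.

Let $g\in B_v\dot wB_v$.
The equality in Lemma \ref{smooth}(i) for $\bar g$ holds in each graded piece.
So every element of $G_ng$ is conjugate under $G_n$ into $G_{n+1}B_v\dot wB_v$, with the two factors in $B_v$ changed only by elements of $G_n$.
Passing to the limit, we obtain
\begin{equation}\label{approx}
\text{every element of }G_nB_v\dot wB_v\text{ is $G_n$-conjugate into }B_v\dot wB_v .
\end{equation}

{\it Nonemptiness.}
By \eqref{torsor}, the $L$-variety $\cY_c(\gamma)$ is a $T_\gamma$-torsor.
It has an $L$-point, since $H^1(L,T_\gamma)=1$.
So $\gamma$ is conjugate to $ut\dot w$ with $u\in U_c(L)$ and $t\in T(L)$.
Since $\kappa_G(\gamma)=\tau$, the valuation of $t$ lies in the coroot lattice $(1-c)X_*(T)$.
After conjugating by $T(L)$ and changing $\dot w$, we may assume that $t=1$.
Lift $\dot w$ to $\dot c\in\cG^{\scs}(\cO_{E'})$ for a finite extension $E'/E$.
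As $\gamma$ is bounded, $\chi(u\dot c)$ is integral.
By \eqref{steinberg}, $u$ is integral too.
So $u\in B_v$, and $Y_w(\gamma)\ne\varnothing$.

{\it Transitivity.}
Let $x_1I,x_2I\in Y_w(\gamma)$.
By \eqref{approx}, we may assume that $g_i=x_i^{-1}\gamma x_i$ lies in $B_v\dot wB_v$.
By \eqref{torsor}, after translating $x_2$ by $T_\gamma(L)$ we have $x_2=x_1b$ with $b\in B(L)$.
Lift $g_1$ to $\tilde g_1\in\cG^{\scs}(\cO_{E'})$, enlarging $E'$ if necessary.
Then $b^{-1}\tilde g_1b$ lifts $g_2$.
Since $\cG^{\scs}\to\cG$ is finite, both are $\cO_{E'}$-points of the Coxeter cell.
Comparing their decompositions \eqref{steinberg} over $\cO_{E'}$ and over $E'$ shows that $b$ is integral.
Thus $b\in B_v\subset I$.

{\it The stabilizer.}
We may assume that $\gamma\in B_v\dot wB_v$.
Put $Z=T_\gamma(L)\cap I\subset C_\gamma(\cO_E)$.
The reduction of an element of $Z$ fixes the point $B$ of $\cY_c(\bar\gamma)$, so it is trivial by \eqref{torsor}.
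Hence $Z\subset G_1$.
We claim that the inclusion
$$
(Z\cap G_n)/(Z\cap G_{n+1})\subset\fh_n\cap\Lie C_{\bar\gamma}
$$
is an equality.
Lift an element $X$ of the right side to $x\in G_n$.
Then $x^{-1}\gamma x\in G_{n+1}\gamma$, so by \eqref{approx} we may choose $x$ with $x^{-1}\gamma x\in B_v\dot wB_v$.
Now $B$ and $xB$ are points of $\cY_c(\gamma)$ over both $L$ and $\cO_E$, and they agree modulo $\vp^{n/e}$.
By \eqref{torsor}, $xB=zB$ for some $z\in Z\cap G_n$.
The class of $z$ differs from $X$ by an element of $\fb\cap\Lie C_{\bar\gamma}$, which is zero by \eqref{torsor}.
This proves the claim.

So $Z$ is a closed subgroup of $G_1$ whose graded pieces are vector groups.
It is therefore connected, and $\kappa_\gamma(Z)=0$.
\end{proof}

\begin{theo}\label{local}
Let $J$ be very special, and let $w\in W_J\tau$ be minimal elliptic.
If $w$ is a twisted Coxeter element, then $\Sigma^{\tp}(Y_w(\gamma))\cong\Lambda$.
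If $\tau=1$ and $w$ is not a Coxeter element, then $\Sigma^{\tp}(Y_w(\gamma))\cong\Lambda/\Z\kappa_\gamma(\gamma)$.
In both cases $\dim Y_w(\gamma)=d+\ell(w)$.
\end{theo}

\begin{proof}
Let $c\in W_J\tau$ be a twisted Coxeter element.
The components of a $T_\gamma(L)$-orbit are the orbits of $\ker\kappa_\gamma$.
So $\Sigma^{\tp}(Y_c(\gamma))\cong\Lambda$ by Proposition \ref{coxeter}.
Let $Y^\circ$ be the image of $Y_c(\gamma)$ in $Y_J(\gamma)$.
By Lemma \ref{smooth}, it is open, and $Y_\tau(\gamma)\to Y_J(\gamma)$ has finite fibers over it.
Lemma \ref{equi} gives $\dim Y^\circ=d$, and hence $\dim Y_c(\gamma)=d+\ell(c)$.

Now let $\tau=1$ and let $w$ be non-Coxeter.
Conjugating by $\Omega$, we may assume that $J=S$.
Then $Y^\circ$ is the locus where the reduction $g$ of $x^{-1}\gamma x$ is regular.
The connected centralizer of the semisimple part of $g$ is semisimple.
Otherwise it would lie in a proper Levi subgroup $M'$, and $G\times M'\to G$ would be smooth at $(1,g)$.
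Hensel's lemma would then conjugate $\gamma$ into $M'(\cO)$, although $T_\gamma$ is anisotropic.

By Proposition \ref{irreducible}(ii), the fibers of $Y_w(\gamma)$ over $Y^\circ$ are irreducible of dimension $\ell(w)$.
The complement of $Y^\circ$ has dimension less than $d$, because $Y_\tau(\gamma)$ has infinite fibers over it.
Hence $\dim Y_w(\gamma)=d+\ell(w)$ and
$$
\Sigma^{\tp}(Y_w(\gamma))\cong\Sigma^{\tp}(Y^\circ)\cong\Lambda/\kappa_\gamma(Z),
$$
where $Z\subset T_\gamma(L)$ is the stabilizer of a point of $Y^\circ$.
Clearly $\gamma\in Z$.
Let $z\in Z$, and let $y\in Y_c(\gamma)$ lie over that point.
By \eqref{torsor} and Proposition \ref{irreducible}(i), $zy$ and $\gamma^ny$ lie on the same component of the fiber for some $n$.
Since $\Lambda$ acts freely on the components of $Y_c(\gamma)$, we get $\kappa_\gamma(z)=n\kappa_\gamma(\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

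\subsection{Reduction paths}

Let $G$ be adjoint and simple, and let $\mu$ be dominant with class $\tau\in\Omega$.
Write $m(\nu)=\dim V_\mu(\nu)$, and let $\rho$ be the half-sum of the positive roots.
Define $A_0$ as in \S\ref{parahoric}.
Let $\lambda_0$ be the cocharacter in the class $\tau$ whose coefficients $n_s$ all lie in $(-1,0]$.

For each element of $W_0\vp^\mu W_0$, fix a reduction tree \cite[\S2.2]{He25}.
A vertex $x$ that is not of minimal length in its conjugacy class has two successors $sx'$ and $sx's$.
Here $x'$ arises from $x$ by cyclic shifts, and $\ell(sx's)=\ell(x)-2$.
For a path $\unp$ from a root to a leaf $\en(\unp)$, let $\ell_1(\unp)$ and $\ell_2(\unp)$ be the numbers of steps of the two kinds.

By \cite{HN14}, cyclic shifts take a leaf to the form $ux$, where $u$ lies in a finite $W_J$ and $x$ is straight and normalizes $J$.
If $\ell(x)>0$, the double coset of the leaf therefore contains no bounded element.
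Otherwise the leaf is minimal elliptic in $W_J\tau$ for a unique $J=J_{\unp}$.
Let $\cP$ be the set of paths of this second kind.
For $\unp\in\cP$, put
$$
d(\unp)=\ell_1(\unp)+\ell_2(\unp)+\ell(\en(\unp)).
$$
Let $D$ be the maximum of $d$ on $\cP$, and call $\unp$ a {\it top path} if $d(\unp)=D$.

The top paths index the orbits of top-dimensional components of the basic affine Deligne--Lusztig variety attached to $\mu$ \cite[Proposition 2.5]{He25}.
So their number is $m(\lambda_0)$, by \cite{Nie22} and \cite{ZZ20}.
This number is positive for every $\mu$ in the class $\tau$ (see \cite[\S3.1]{Shi26}); in particular, $\lambda_0$ is minuscule.
By \cite{HZZ}, $J_{\unp}$ is very special for every top path (see \cite[Proposition 3.1]{He25}).

\begin{theo}\label{path-count}
\begin{enumerate}[(i)]
\item Suppose that $\tau=1$ and $G$ is not of type $A$, and let $\theta$ be a short coroot.
Then exactly $m(\theta)$ top paths end at a Coxeter element.
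\item In all other cases, every top path ends at a twisted Coxeter element.
\end{enumerate}
\end{theo}

The theorem concerns only $\tW$.
To prove it, we take $G$ over a $p$-adic field $F$ with $q$ elements in its residue field, and let $q\to\infty$.
Let $\cH$ be the Iwahori--Hecke algebra, with standard basis $T_x$ and parabolic subalgebras $\cH_J$.
Let $f_\mu\in\cH$ be the characteristic function of $K\vp^\mu K$.

For $A\subset S$, let $M_A$ be the standard Levi subgroup.
Let $\epsilon\colon W_A\to\{\pm1\}$ be a character, assumed trivial if $\tau\ne1$, and put $A_\epsilon=\{s\in A\mid\epsilon(s)=-1\}$.
Pull $\epsilon$ back to the Iwahori--Weyl group of $M_A$.
It deforms to a character of the Iwahori--Hecke algebra of $M_A$, with $T_s\mapsto q$ or $-1$ according as $\epsilon(s)=1$ or $-1$.
Let $\pi_{A,\epsilon}$ be the normalized parabolic induction of the corresponding irreducible representation of $M_A(F)$.
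Put
$$
\varphi_{A,\epsilon}(f)=\tr\pi_{A,\epsilon}(1_{\mathrm c}f),
$$
where $1_{\mathrm c}$ is the characteristic function of the set of compact elements of $G(F)$.
This is a trace on $\cH$.
So any linear combination $\varphi$ of these functionals satisfies
\begin{equation}\label{geometric}
\varphi(f_\mu)=\sum_{\unp\in\cP}(q-1)^{\ell_1(\unp)}q^{\ell_2(\unp)}\varphi(T_{\en(\unp)}).
\end{equation}

For $w\in W_J\tau$ with $W_J$ finite, $\varphi_{A,\epsilon}(T_w)$ is the trace of $T_w$ on $\pi_{A,\epsilon}^I$.
Call a facet $y$ of the Weyl chamber decomposition of $V$ {\it $J$-dominant} if the gradients of the affine simple roots in $J$ are nonnegative on it.
Let $J_y\subset J$ be the set of those whose gradient vanishes on $y$.
Mackey's formula for $P_J$ gives
\begin{equation}\label{mackey}
\pi_{A,\epsilon}^I\cong\bigoplus_y\cH_J\otimes_{\cH_{J_y}}\epsilon_y ,
\end{equation}
where $y$ runs over the $J$-dominant facets of type $A$, and $\epsilon_y$ is obtained from $\epsilon$ by conjugation.
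Thus $\pi_{A,\epsilon}^I$ is the deformation of the restriction to $W_J$ of $E_{A,\epsilon}=\Ind_{W_A}^{W_0}\epsilon$.
If $\epsilon=1$, then $T_\tau$ permutes the summands in the natural way.

\begin{lemm}\label{spectral}
We have
$$
\varphi_{A,\epsilon}(f_\mu)=(-1)^{\sharp A_\epsilon}q^{\ell(w_0)+\langle\rho,\mu\rangle}
\sum_\nu\bigl(m(\nu)+O(q^{-1})\bigr)q^{-\sum_s|n_s|},
$$
where $\nu=\sum_{s\in A}n_s\alpha_s^\vee$ runs over the weights of $V_\mu$ with $n_s>0$ for $s\in A_\epsilon$ and $n_s\le0$ for $s\in A\setminus A_\epsilon$.
Moreover, $D=\ell(w_0)+\langle\rho,\mu+\lambda_0\rangle$.
\end{lemm}

\begin{proof}
With $I$ of volume $1$, the Satake transform of $f_\mu$ is
$$
q^{\ell(w_0)+\langle\rho,\mu\rangle}\sum_\nu\bigl(m(\nu)+O(q^{-1})\bigr)e^\nu,
$$
by Macdonald's formula.
The trace on an induced representation is computed by the constant term, which has the same Satake transform.
Restricting to compact elements of $M_A(F)$ means keeping only the $\nu$ in the span of the coroots of $M_A$, and then taking the compact trace on $M_A(F)$.

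Clozel's formula \cite[\S2]{Cl90} (see also \cite[\S6]{Hai09}) expresses this compact trace as a sum over $A'\subset A$.
The term for $A'$ is $(-1)^{\sharp(A\setminus A')}$ times the trace of the constant term on the normalized Jacquet module for $M_{A'}$, truncated by the conditions $n_s>0$ for $s\in A\setminus A'$.
The Iwahori invariants of this Jacquet module have dimension one.
It is spherical exactly when $A'\cap A_\epsilon=\varnothing$, and then $e^\nu$ acts by $q^{\sum_s\epsilon(s)n_s}$.
Summing over $A'\subset A\setminus A_\epsilon$ gives the formula.

For $A=S$ and $\epsilon=1$ we have $\varphi(T_{\en(\unp)})=q^{\ell(\en(\unp))}$.
Comparison with \eqref{geometric} gives the value of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path-count}(i)]
We first estimate characters of Hecke algebras.
Let $w\in W_J$ be minimal elliptic, with angle $\vartheta$ as in (M2).
Let $E$ be a nontrivial irreducible representation of $W_J$, and let $E_q$ be its deformation.
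Taking determinants shows that the central element $T_{w_J}^2$ acts on $E_q$ by a scalar of absolute value $q^{2\ell(w_J)-a}$, where
$$
a=\frac{2}{\dim E}\sum_{t}\codim E^t>0
$$
and $t$ runs over the reflections of $W_J$.
For a suitable inner product, each $T_s$ has norm at most $q$.
So (M2) gives
\begin{equation}\label{bound}
\tr(T_w,E_q)=O(q^{\ell(w)-a\vartheta/2\pi}).
\end{equation}

Let $J=S$, and let $h$ be the Coxeter number.
Each conjugacy class of reflections has $h/2$ times as many elements as it has simple reflections.
Since $\bigcap_{s\in S}E^s=0$, this gives $a\ge h$.
The order of an eigenvalue of $w$ divides a degree of $W_0$, so $\vartheta\ge2\pi/h$.
Equality forces $w$ to be a Coxeter element (see \cite[\S\S3--4]{Sp74} for both facts).
Hence $\varphi_{A,\epsilon}(T_w)=o(q^{\ell(w)-1})$ if $\epsilon\ne1$ and $w$ is not a Coxeter element.

For a Coxeter element $c\in W_0$ we have
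$$
\varphi_{A,\epsilon}(T_c)=(q-1)^{\sharp(S\setminus A)}q^{\sharp(A\setminus A_\epsilon)}(-1)^{\sharp A_\epsilon}.
$$
Indeed, a product of distinct simple reflections fixes a coset in $W_0/W_A$ only if each factor does.
So in the standard basis of $\cH_S\otimes_{\cH_A}\epsilon$, only the longest coset contributes a diagonal entry.

Up to conjugation by $\Omega$, every top path has $J_{\unp}=S$.
Let $N$ be the number of top paths ending at a Coxeter element.
Let $\cP'=\{\unp\in\cP\mid d(\unp)=D-1\}$, and let $W_{\unp}\subset W_0$ be the image of $W_{J_{\unp}}$.
We compare the coefficients of $q^{D-1}$ in \eqref{geometric} and Lemma \ref{spectral}, using \eqref{bound} for the paths in $\cP'$.
This gives
\begin{equation}\label{second}
\sum_{\unp\in\cP'}\dim E_{A,\epsilon}^{W_{\unp}}=
\begin{cases}
N-m(\alpha_s^\vee)&\text{if }A_\epsilon=\{s\},\\
0&\text{if }\sharp A_\epsilon\ge2.
\end{cases}
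\end{equation}
It now suffices to show that for $\unp\in\cP'$ the root system $\Phi_{\unp}\subset\Phi$ of $W_{\unp}$ contains all long roots.
For then the left side vanishes when $A=A_\epsilon=\{s\}$ and $\alpha_s$ is long, and we get $N=m(\theta)$.

The set $\Phi_{\unp}$ consists of the roots that are integral at some point of the apartment, so $\Phi\cap\Z\Phi_{\unp}=\Phi_{\unp}$.
Let $\Psi$ be the set of all roots in a plane spanned by roots.
It is conjugate to the root system of some $A=\{s,t\}$.
The group $W_{\unp}\cap W(\Psi)$ is the pointwise stabilizer in $W_{\unp}$ of a subspace, so it is the Weyl group of $\Phi_{\unp}\cap\Psi$.
By \eqref{second} for $(A,\sgn)$, we have $\Phi_{\unp}\cap\Psi\ne\varnothing$.

Suppose that $\Psi$ has type $B_2$ or $G_2$.
Let $\epsilon$ be the character of $W_A$ with $A_\epsilon=\{s\}$.
Then $\Ind_{\langle s\rangle}^{W_A}\sgn$ is the sum of $\epsilon$, $\sgn$ and all two-dimensional irreducible representations.
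Compare \eqref{second} for $(\{s\},\sgn)$ and $(A,\epsilon)$.
We find that no two-dimensional irreducible representation of $W(\Psi)$ has a nonzero vector fixed by $W_{\unp}\cap W(\Psi)$.
So $\Phi_{\unp}\cap\Psi$ has rank two, and it is not the subsystem $A_1\times A_1$ of $G_2$.
Being closed, it contains the long roots of $\Psi$.
If $\Phi$ is not simply laced, every long root lies in such a $\Psi$, and we are done.

In types $D$ and $E$, any root $\alpha$ is the highest root $2\beta+\beta_1+\beta_2+\beta_3$ of a subsystem of type $D_4$.
Suppose that $\alpha\notin\Phi_{\unp}$.
The planes spanned by $\alpha$ and $\beta_i$ show that each $\beta_i$ lies in $\Phi_{\unp}$.
The plane spanned by $\alpha$ and $\beta$ shows that $\beta$ or $\alpha-\beta$ lies in $\Phi_{\unp}$.
Since also $\alpha=2(\alpha-\beta)-\beta_1-\beta_2-\beta_3$, we get $\alpha\in\Z\Phi_{\unp}$ in both cases.
This is a contradiction.
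\end{proof}

For (ii) we need a positivity statement.
Let $J\subsetneq\tS$ be $\tau$-stable, and let $O\subset J$ be empty or a single $\tau$-orbit.
Let $\ind$ and $\sgn$ be the characters $T_s\mapsto q$ and $T_s\mapsto-1$ of $\cH_O$.
For $u\in W_J$, let $t_O(u)$ be the trace of $T_u\tau$ on $\cH_J\otimes_{\cH_O}\ind$.

\begin{lemm}\label{positive}
The numbers $t_\varnothing(u)$ and $\psi_O(u):=q\,t_\varnothing(u)-(q-1)t_O(u)$ are nonnegative.
If a reduced word for $u$ has at least two letters in $w_JOw_J$, then $\psi_O(u)\ge(1+o(1))q^{\ell(u)}$.
\end{lemm}

\begin{proof}
The structure constants of $\cH_J$ are nonnegative, so $\psi_\varnothing(u)=t_\varnothing(u)\ge0$.
Let $O$ be an orbit.
It has type $A_1^n$ or $A_2$.
In both cases a direct calculation shows that, for $h\in\cH_O$, the operator $x\mapsto h\tau(x)$ on $\cH_O$ has trace $\ind(h)+\sgn(h)$.

Write $T_uT_{\tau(y)}=\sum_{y'}T_{y'}h_{y',y}$, where $y$ and $y'$ are minimal representatives of $W_J/W_O$.
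The elements $h_{y',y}\in\cH_O$ have nonnegative coefficients, and
$$
\psi_O(u)=\sum_y(\ind+q\sgn)(h_{y,y}).
$$
Each term is nonnegative, because $q^n+(-1)^nq\ge0$ for all $n\ge0$.

Take $y=w_Jw_O$.
If $s\in w_JOw_J$, then $T_sT_y=T_yT_{s'}$ with $s'\in O$.
For the other $s\in J$, we have $T_sT_y=(q-1)T_y+qT_{sy}$.
Suppose that $n$ letters of $u$ lie in $w_JOw_J$.
Then the term for this $y$ is at least $(q-1)^{\ell(u)-n}(q^n+(-1)^nq)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path-count}(ii)]
If $\tau=1$ and $G$ has type $A$, every minimal elliptic element is a Coxeter element.
So let $\tau\ne1$.

Let $x$ be the facet of a general point of $V^\tau$.
Then $\tau$ fixes $x$ pointwise, so $x$ is open in $V^\tau$.
If $x$ has type $A$, then $\tau$ is $W_0$-conjugate to an element of finite order in $X_*(T)\rtimes W_A$.
Its translation part lies in the span of the coroots of $M_A$, so $A_0\subset A$.
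By \eqref{defect}, $A=A_0$.

Fix $a\in S\setminus A_0$, and put $A_1=A_0\cup\{a\}$ and
$$
\psi=q\varphi_{A_0,1}-(q-1)\varphi_{A_1,1}.
$$
Let $J\subsetneq\tS$ be $\tau$-stable, and let $y$ be a $\tau$-fixed $J$-dominant facet of type $A_1$.
It has codimension one in $V^\tau$.
The gradients belonging to distinct $\tau$-orbits in $J$ have linearly independent restrictions to $V^\tau$.
So $J_y$ is empty or a single orbit, and $y$ is a face of a $J$-dominant facet $x$ that is open in $V^\tau$.
This $x$ has type $A_0$, satisfies $J_x=\varnothing$, and determines $y$.
By \eqref{mackey} and Lemma \ref{positive}, for $u\in W_J$ we get
\begin{equation}\label{psi-lower}
\psi(T_{u\tau})\ge\sum_y\psi_{J_y}(u)\ge0 .
\end{equation}
On the other hand, Lemma \ref{spectral} gives
\begin{equation}\label{psi-upper}
\psi(f_\mu)=\bigl(m(\lambda_0)-m(\lambda_0-\alpha_a^\vee)+o(1)\bigr)q^D .
\end{equation}

Now let $w=u\tau$ be the end of a top path, and let $J$ be its very special set.
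Suppose that an orbit $O\subset J$ with $\sharp O>1$ occurs at least twice in a reduced word for $u$.
Choose a $J$-dominant facet $y$ of codimension one in $V^\tau$ with $J_y=w_JOw_J$.
Let $A_0\cup\{a\}$ be its type.
At least two linearly independent roots vanish on $y$ but not on $V^\tau$.
So $a$ is adjacent to $A_0$ in the Dynkin diagram.
Then $\langle\alpha_a,\lambda_0\rangle>0$, and hence $m(\lambda_0-\alpha_a^\vee)\ge m(\lambda_0)$.
But \eqref{geometric}, \eqref{psi-lower} and Lemma \ref{positive} give $\psi(f_\mu)\ge(1+o(1))q^D$.
This contradicts \eqref{psi-upper}.
So every orbit with more than one element occurs exactly once.

If $\tau$ fixes no element of $J$, we are done.
By inspection of the affine Dynkin diagrams, the remaining very special pairs $(J,\tau)$ are as follows.
$$
\begin{array}{c|ccccc}
G&B_n&D_n&D_{2n}&E_6&E_7\\\hline
(J,\tau)&{}^2D_n&{}^2D_{n-1}&{}^2A_{2n-1}&{}^3D_4&{}^2E_6
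\end{array}
$$
In each case the fixed nodes form a chain $s_1,\dots,s_j$ of type $A$.
Only $s_1$ has non-fixed neighbors in $J$, and these form one orbit.
Conjugate $w$ so that the unique letter from this orbit comes last.
The fixed letters commute with the other non-fixed letters.
So $w$ is conjugate to $u_1u_2\tau$, where $u_1\in\langle s_1,\dots,s_j\rangle$ and $u_2$ consists of one letter from each non-fixed orbit.
By Lemma \ref{arm}, we may take $u_1$ to be a product of distinct $s_i$.
Since $w$ is minimal elliptic, it is a twisted Coxeter element.
\end{proof}

\subsection{Affine Lusztig varieties}

\begin{prop}\label{elliptic}
Let $G$ be adjoint and simple, and let $T_\gamma$ be anisotropic.
For dominant $\mu$ in the class $\tau=\kappa_G(\gamma)$, the variety $Y_\mu(\gamma)$ is nonempty, and $\dim Y_\mu(\gamma)-\langle\rho,\mu\rangle$ does not depend on $\mu$.
If $\tau=1$ and $G$ is not of type $A$, then
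$$
\Sigma^{\tp}(Y_\mu(\gamma))\cong\Lambda^{\sqcup\,m(\theta)}\sqcup
\bigl(\Lambda/\Z\kappa_\gamma(\gamma)\bigr)^{\sqcup\,(m(0)-m(\theta))}.
$$
Otherwise $\Sigma^{\tp}(Y_\mu(\gamma))\cong\Lambda^{\sqcup\,m(\lambda_0)}$.
\end{prop}

\begin{proof}
The preimage of $Y_\mu(\gamma)$ in $G(L)/I$ is a bundle of flag varieties over it.
It is the disjoint union of the $Y_x(\gamma)$ for $x\in W_0\vp^\mu W_0$.
We apply Deligne--Lusztig reduction \cite[\S5]{HeALV}, which uses only the Tits system and so holds in every characteristic.
It partitions the preimage into $T_\gamma(L)$-stable locally closed pieces indexed by the reduction paths.
The piece for $\unp$ is an equivariant iterated fibration over $Y_{\en(\unp)}(\gamma)$, with $\ell_1(\unp)$ fibers $\mathbb G_m$ and $\ell_2(\unp)$ fibers $\mathbb A^1$.

Since $\gamma$ is bounded, this piece is empty unless $\unp\in\cP$.
It has dimension at most $d+d(\unp)$, by \eqref{upper}.
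By Theorem \ref{path-count}, the end of every top path is covered by Theorem \ref{local}.
Hence $\dim Y_\mu(\gamma)=d+D-\ell(w_0)$ and
$$
\Sigma^{\tp}(Y_\mu(\gamma))\cong\bigsqcup_{\unp\text{ top}}\Sigma^{\tp}(Y_{\en(\unp)}(\gamma)).
$$
The same two theorems and Lemma \ref{spectral} now give the result.
\end{proof}

Now let $G$ be any split group and $\gamma$ any regular semisimple element.
Define $M$ and $\lambda$ as in the introduction.
Write $M^{\ad}=\prod_iM_i$ with $M_i$ simple.
Let $\gamma_i\in M_i(L)$ be the image of $\gamma$, and put $\Lambda_i=X_*(T_{\gamma_i})_\Gamma$.
Let $R$ be the set of $i$ such that $M_i$ is not of type $A$ and $\kappa_{M_i}(\gamma_i)=0$.
For $i\in R$, let $\theta_i$ be a short coroot of $M_i$.

For $Z\subset R$, let $\Lambda_Z$ be the group of elements of $\ker(\Lambda\to\pi_1(M))$ whose image in $\Lambda_i$ lies in $\Z\kappa_{\gamma_i}(\gamma_i)$ for $i\in Z$ and is zero for all other $i$.
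For a representation $U$ of the dual group $\widehat M$, put
$$
m_Z(U)=\sum_{R\setminus Z\subset Z'\subset R}(-1)^{\sharp(Z\cap Z')}\dim U\Bigl(\lambda+\sum_{i\in Z'}\theta_i\Bigr).
$$

\begin{theo}\label{general}
If $Y_\mu(\gamma)\ne\varnothing$, there is an isomorphism of $\Lambda$-sets
$$
\Sigma^{\tp}(Y_\mu(\gamma))\cong\bigsqcup_{Z\subset R}(\Lambda/\Lambda_Z)^{\sqcup\,m_Z(V_\mu)}.
$$
\end{theo}

\begin{proof}
{\it The case $G=M$.}
For $M^{\ad}$, the theorem is the product of the statements of Proposition \ref{elliptic} for the $M_i$.
The map from the affine Grassmannian of $M$ to that of $M^{\ad}$ is a universal homeomorphism on each connected component \cite[Proposition 3.1]{HV18}.
So, for $\mu$ in the class $\kappa_M(\gamma)$,
$$
\Sigma^{\tp}(Y_\mu(\gamma))=\Sigma^{\tp}(Y_{\mu^{\ad}}(\gamma^{\ad}))\times_{\pi_1(M^{\ad})}\pi_1(M).
$$
The lattice $X_*(T_\gamma)$ is the analogous fiber product.
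Hence $\Lambda$ surjects onto $(\prod_i\Lambda_i)\times_{\pi_1(M^{\ad})}\pi_1(M)$.
The preimage of an orbit is thus a single orbit, with stabilizer $\Lambda_Z$ for the corresponding $Z$.
Also, $\dim Y_\mu(\gamma)-\langle\rho_M,\mu\rangle$ does not depend on $\mu$.

{\it The general case.}
We follow the method of \cite[\S5]{GHKR}, which Chi \cite{Chi22} applied to $Y_\mu(\gamma)$ for $M=T$.
Let $Q=MN$ be the standard parabolic subgroup.
For $M$-dominant $\mu'$, let $a_{\mu'}$ be the multiplicity of $V^{\widehat M}_{\mu'}$ in $V_\mu$, and put
$$
X_{\mu'}=(N(L)\vp^{\mu'}K\cap K\vp^\mu K)/K .
$$
By \cite[\S5.4]{GHKR}, $\dim X_{\mu'}\le\langle\rho,\mu+\mu'\rangle-2\langle\rho_M,\mu'\rangle$, and exactly $a_{\mu'}$ components attain this bound.
This follows from the case $M=T$ by intersecting with the semi-infinite orbits of $M$.
So it also holds in mixed characteristic, by \cite[\S2.2]{Zhu17}.

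The stabilizer in $Q(\cO)$ of the point $\vp^{\mu'}M(\cO)$ is connected.
So it preserves each component $C$ of $X_{\mu'}$.
Put
$$
Y_C=\{xK\mid x\in Q(L),\ x^{-1}\gamma xK\in Q(\cO)C\}.
$$
These sets are $T_\gamma(L)$-stable.
They cover $Y_\mu(\gamma)$ as $\mu'$ runs over the class $\kappa_M(\gamma)$.
The retraction $xnK\mapsto xM(\cO)$, for $x\in M(L)$ and $n\in N(L)$, maps $Y_C$ equivariantly to $Y^M_{\mu'}(\gamma)$.
It is a morphism over each connected component of the affine Grassmannian of $M$.

We claim that its fibers are irreducible of dimension $\dim C+b$, where $b$ depends only on $\gamma$.
Put $g=x^{-1}\gamma x$ and $f(n)=n^{-1}gng^{-1}$.
The fiber over $xM(\cO)$ is $f^{-1}(N_C)/N(\cO)$, where $N_C=\{n\in N(L)\mid ngK\in Q(\cO)C\}$.
The quotient $N_C/gN(\cO)g^{-1}$ is a translate of $C$.
So $N_C$ is irreducible, and its dimension relative to $N(\cO)$ is $\dim C$ minus the valuation of $\det(\Ad\gamma\mid\Lie N)$.

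Filter $N$ by $M$-stable normal subgroups with central vector quotients.
This shows that $f$ is an automorphism of the $L$-variety $N$, with constant Jacobian $\det(\Ad\gamma-1\mid\Lie N)\ne0$.
Thus $f^{-1}(N_C)$ is irreducible.
By Hensel's lemma, on a bounded set $f^{-1}$ takes each sufficiently small congruence class to a translate of its image under the differential.
So $f^{-1}$ shifts relative dimensions by the valuation of the Jacobian.
This proves the claim.
The same calculation shows that $Y_C\cap Y_{C'}$ has smaller dimension than $Y_C$ if $C\ne C'$.

It follows that $\dim Y_C\le\langle\rho,\mu\rangle+\langle\rho-\rho_M,\mu'\rangle+b'$, where $b'$ depends only on $\gamma$.
Equality holds for exactly $a_{\mu'}$ components $C$.
The bound is the same for all $\mu'$ in the class $\kappa_M(\gamma)$.
Since $Y_\mu(\gamma)\ne\varnothing$, some $X_{\mu'}$ in this class is nonempty.
Then $\mu'$ is a weight of $V_\mu$, so some multiplicity in this class is positive.
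Therefore
$$
\Sigma^{\tp}(Y_\mu(\gamma))\cong\bigsqcup_{\mu'}\Sigma^{\tp}(Y^M_{\mu'}(\gamma))^{\sqcup\,a_{\mu'}} .
$$
The function $m_Z$ is additive, and it vanishes on $V^{\widehat M}_{\mu'}$ for $\mu'$ outside the class $\kappa_M(\gamma)$.
So the theorem follows from the case $G=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is adjoint, the center of $M$ is a split torus.
Its cocharacter lattice is the kernel of $\pi_1(M)\to\pi_1(M^{\ad})$, and it surjects onto the kernel of the surjection $\Lambda\to\prod_i\Lambda_i$.
Hence
$$
\ker(\Lambda\to\pi_1(M))\cong\prod_i\ker(\Lambda_i\to\pi_1(M_i)).
$$
If $M_i=\mathrm{PGL}_n$, then $\Lambda_i=\Z/n=\pi_1(M_i)$.
So $e_\gamma$ is well defined, $\Lambda_\varnothing=0$ and $\Lambda_R=\Z e_\gamma$.
As $\sharp R\le1$, the statement is Theorem \ref{general}.
\end{proof}

\begin{rema}
The numbers $m_Z(V_\mu)$ add up to $\dim V_\mu(\lambda)$.
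This is nonzero exactly when $V_\mu$ has a weight in the class $\kappa_M(\gamma)$.
By \cite{Gas10}, that happens exactly when $\mu$ has class $\kappa_G(\gamma)$ and dominates the Newton point of $\gamma$.
So the dominant conjugate of $\lambda$ is the weight $\lambda_\gamma$ of \cite{Chi22}, and Theorem \ref{general} contains \cite[Theorem 1.2]{Shi26}.
\end{rema}

\end{document}
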